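\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\bS}{\mathbb S}
\newcommand{\OO}{\mathrm O}\newcommand{\sC}{\mathsf C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{KMS conditions, Markov covariances\\ and reflection positivity on spheres}
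\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and \'Olafsson described the positive definite functions on $\R$ with a KMS condition by standard real subspaces, and they constructed euclidean realizations of the associated one-parameter groups on the circle. We extend this theory to all spheres $\bS^n$, with the Lorentz group $\OO_{1,n}(\R)^\uparrow$ in place of $\R$.

Our first main result identifies the positive definite functions on this group satisfying a tempered KMS condition with the Wick rotations of reflection positive covariances on vector bundles over $\bS^n$. Our second main result is that every unitary representation of $\OO_{1,n}(\R)^\uparrow$ has a euclidean realization on $\bS^n$, and even one with the Markov property. For irreducible representations the bundle has finite rank and the covariance is explicit.
\end{abstract}

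\section{Introduction}

A \emph{reflection positive Hilbert space} $(\cE,\cE_+,\theta)$ consists of a Hilbert space, a closed subspace and a unitary involution for which $\la\theta\xi,\xi\ra\ge0$ on $\cE_+$. Completing $\cE_+$ with respect to this form yields a Hilbert space $\hat\cE$ and a map $q\colon\cE_+\to\hat\cE$. Osterwalder--Schrader quantization turns suitable representations of a group $G$ on $\cE$ into representations of a dual group $G^c$ on $\hat\cE$. The former is then called a \emph{euclidean realization} of the latter.

In \cite[Thms.~1.1, 4.5]{NO19}, Neeb and \'Olafsson show that KMS functions on $\R$ are the matrix coefficients of modular groups of standard real subspaces, and that these groups have euclidean realizations on the circle. They propose to extend this to $\OO_{n+1}(\R)$, and in \cite{NO20} they treat the spherical representations of the Lorentz group. The existence of euclidean models for non-spherical representations is raised as an open question in \cite[\S10.3]{FNO24}. In this paper we answer it on the one-particle level for all unitary representations.

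Let $n\ge1$ and let $G=\OO_{n+1}(\R)$ act on $\R^{n+1}$ with basis $e_0,\dots,e_n$. We write $K\cong\OO_n(\R)$ for the stabilizer of $e_0$, and $\theta,\theta_1$ for the reflections in $e_0^\perp,e_1^\perp$. Let $R_t$ be the rotation by $t$ in the $(e_0,e_1)$-plane and $a_t:=R_{-it}\in\OO_{n+1}(\C)$. Then
\[ G^c:=K\{a_t\colon t\in\R\}K\cong\OO_{1,n}(\R)^\uparrow .\]
We put $\tau(g):=\theta g\theta$ and $\tau_1(g):=\theta\theta_1g\theta\theta_1$.

Let $V$ be a real Hilbert space with an orthogonal representation of $K$ involving finitely many $K$-types, of any multiplicity. Let $\Gamma(V)$ be the space of smooth sections of $G\times_KV_\C\to\bS^n$, and let $\Gamma_+(V)$ consist of those supported in $\bS^n_+=\{x_0>0\}$. A \emph{covariance} is a continuous $G$-invariant positive semidefinite hermitian form $C$ on $\Gamma(V)$ which is real on real sections. It is \emph{reflection positive} if $C(\theta s,s)\ge0$ on $\Gamma_+(V)$. The completions of $\Gamma(V)$ and $\Gamma_+(V)$ then form a reflection positive Hilbert space. Its quantization is a unitary representation $(U_C,\hat\cE)$ of $G^c$, and the sources at the pole $e_0$ define a map $j\colon V_\C\to\hat\cE$ (Proposition~\ref{prop:os}). We put $\phi_C(g):=j^*U_C(g)j$.

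A weakly continuous positive definite function $\phi\colon G^c\to B(V_\C)$ is called \emph{covariant} if $\phi(kgk')=k\phi(g)k'$ for $k,k'\in K$. We say that it satisfies the \emph{tempered KMS condition} if there is a holomorphic function $\psi$ on the strip $\{t+iy\colon0<y<2\pi\}$ with
\[ \psi(t+i\pi)=\phi(a_t),\qquad \|\psi(t+iy)\|\le c\,\big(y(2\pi-y)\big)^{-N},\]
whose boundary distributions satisfy
\[ \psi(t+2\pi i)=\overline{\psi(t)}\quad\text{as bilinear forms on}\quad V^\sharp:=\{v\in V_\C\colon\theta_1\bar v=v\}.\]

\begin{thm}[Characterization of the tempered KMS condition]\label{thm:1}
For a covariant positive definite function $\phi\colon G^c\to B(V_\C)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\phi$ satisfies the tempered KMS condition.
\item[\rm(ii)] $\phi=j^*U(\cdot)j$ for a unitary representation $(U,\cH)$ of $G^c$ and a bounded $K$-map $j\colon V_\C\to\cH$, and $\cH$ contains a standard real subspace whose modular objects $(\Delta,J)$ satisfy
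\begin{gather*}
\Delta^{-it/2\pi}=U(a_t),\qquad JU(g)J=U(\tau_1(g)),\qquad j(V^\sharp)\subseteq\mathrm{Fix}(J),\\
\|\Delta^yj\|\le c\,(\tfrac14-|y|)^{-N}\quad\text{for }|y|<\tfrac14 .
\end{gather*}
\item[\rm(iii)] $\phi(a_t)=\int_\R e^{i(t+i\pi)\omega}\,d\nu(\omega)$ for a positive operator-valued measure $\nu$ with $\|\nu([-b,b])\|\le c(1+b)^N$ and $d\nu(-\omega)=e^{-2\pi\omega}d\bar\nu(\omega)$ on $V^\sharp$.
\item[\rm(iv)] $\phi=\phi_C$ for a reflection positive covariance $C$ on $\Gamma(V)$.
\end{itemize}
\end{thm}

The KMS functions of \cite{NO19} are contained in the case $n=1$, $N=0$ (Remark~\ref{rem:circle}).

In the proof of Theorem~\ref{thm:1}, the form $C$ is made positive by adding a large differential operator, so that the norm of $\cE$ says little about $\hat\cE$. The two norms are tied together by the Markov property. Let $E_+,E_-,E_0$ be the orthogonal projections onto $\cE_+$, $\theta\cE_+$ and $\cE_0:=\{\xi\in\cE_+\colon\theta\xi=\xi\}$. A reflection positive covariance is \emph{Markov} if $E_-E_+=E_0$. In this case $\hat\cE$ is simply the subspace $\cE_0$ of $\cE$.

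\begin{thm}[Markov realizations]\label{thm:2}
Let $n\ge1$. Every irreducible unitary representation of $\OO_{1,n}(\R)^\uparrow$ is equivalent to $U_C$ for a Markov covariance $C$ with $\dim V<\infty$. Every unitary representation of $\OO_{1,n}(\R)^\uparrow$ is a direct sum of representations $U_C$ with Markov covariances $C$, and thus has a euclidean realization with the Markov property.
\end{thm}

This covers tensors of every symmetry type, and the principal, complementary, exceptional and discrete series alike. It also determines which representations of the identity component have a euclidean realization (Corollary~\ref{cor}). The main point is the determinant \eqref{eq:P}. Its expansion shows that the covariance is positive, and Cramer's rule shows that it has the right infinitesimal character away from the diagonal.

Section~\ref{sec:2} discusses covariances and their quantization. The two theorems are proved in Sections~\ref{sec:3} and~\ref{sec:4}. Appendix~\ref{app} collects the representation theory that we use.

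\medskip
For the scalar covariance, the Markov property is due to Dimock \cite{Di04}. Its quantization on $\bS^n$ is determined in \cite{NO20}; see also \cite{BM96,BJM23}. For $n=1$, Theorem~\ref{thm:2} goes back in essence to Klein and Landau \cite{KL81}, and later accounts of the one-dimensional theory are \cite{NO18,ANS24,CLL26}. Our proof of the equivalence of (i)--(iii) follows \cite{NO19}. The passage from the sphere to the Lorentz group and to a KMS condition is known in principle from \cite{FOS83,Sch99}. Our contribution is the opposite direction. Euclidean fields with spin on flat space were studied in \cite{Oz74,Gr75,Li75}, and adjusting a covariance by local terms is an old device in that subject. Local terms that cancel the unphysical poles of a tensor propagator appear in \cite{CGP14}. Restricting the test functions in order to reach the scalar exceptional series is an idea from \cite{BEM10}.

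\medskip\noindent
{\bf Notation:} Scalar products are antilinear in the first argument. The letters $c,N$ denote constants that may change from line to line. We write $\g=\fk\oplus\fp$ for the $\tau$-eigenspace decomposition, so that $\g^c=\fk\oplus i\fp$. Further, $\rho:=\frac{n-1}2$, $M\cong\OO_{n-1}(\R)$ is the stabilizer of $e_1$ in $K$, and $\Sigma=K/M$ is the equator $\{x_0=0\}$. Sections are functions $s\colon G\to V_\C$ with $s(gk)=k^{-1}s(g)$, and $G$ acts by left translation.

\section{Reflection positive covariances}\label{sec:2}

In this section we show how the representation $U_C$ is read off from the kernel of $C$. We use the open sets
\[ G_+:=KR_{[0,\pi/2)}K=\{g\colon ge_0\in\bS^n_+\},\qquad G_*:=KR_{[0,\pi)}K=\{g\colon ge_0\ne-e_0\}.\]
Note that $\tau(G_+)^{-1}G_+\subseteq G_*$. We also need two classical facts on Laplace transforms \cite[Chs.~II, VI]{Wi41}:
\begin{itemize}
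\item[(L1)] If the Laplace transform of a positive measure converges near $0$ and extends real analytically to $(-\pi,\pi)$, then it converges on $(-\pi,\pi)$. Convergence near $0$ holds if the Fourier transform is analytic at $0$.
\item[(L2)] A continuous function $u$ on $(-2\varepsilon,2\varepsilon)$ for which the kernel $u(t+t')$ is positive definite is the Laplace transform of a positive measure.
\end{itemize}

\begin{lem}[Wick rotation]\label{lem:wick}
Let $\phi=j^*U(\cdot)j$ for a bounded $K$-map $j$, and write $U(a_t)=e^{itB}$. Suppose that $j(V_\C)$ lies in the domain of $e^{-tB}$ for $|t|<\pi/2$. Then
\[ F(kR_tk'):=U(k)e^{-tB}jk',\qquad f_\phi(kR_tk'):=k\,(e^{-tB/2}j)^*(e^{-tB/2}j)\,k' \]
define functions on $G_+$ and $G_*$, respectively, and
\begin{equation}\label{eq:gram}
F(g)^*F(g')=f_\phi(\tau(g)^{-1}g')\quad\text{for}\quad g,g'\in G_+ .
\end{equation}
\end{lem}

\begin{proof}
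The operators $e^{-tB}j$ are bounded by the Closed Graph Theorem. Both functions are well defined because $U(M)$ commutes and $U(\theta_1)$ anticommutes with $B$.

Each $jv$ is $K$-finite and lies in the domain of all powers of all $K$-conjugates of $B$. It is therefore a smooth vector \cite[Thm.~1.1]{Go69}. The homogeneous polynomials $\frac1{m!}\la jv,dU(Y)^mjw\ra$ on $i\fp$ are bounded by $c|Y|^m$, so their sum converges in a complex neighborhood of $0$. Hence $\la v,\phi(\cdot)w\ra$ extends holomorphically to a neighborhood of $K$ in $\OO_{n+1}(\C)$, and on $G$ this extension equals $\la v,f_\phi(\cdot)w\ra$. Away from $K$, polar coordinates show that $f_\phi$ is weakly analytic as well.

It suffices to verify \eqref{eq:gram} for $g=R_t$ and $g'=kR_{t'}$. For small $t,t'$ it is the analytic continuation of $\phi(a_tka_{t'})=j^*e^{itB}U(k)e^{it'B}j$, and both sides are analytic for $|t|,|t'|<\pi/2$.
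\end{proof}

\begin{prop}[Osterwalder--Schrader quantization]\label{prop:os}
Let $C$ be a reflection positive covariance. The action of $K$ on $\hat\cE$ extends uniquely to a unitary representation $U_C$ of $G^c$ such that $U_C(a_t)=e^{itB}$ and
\begin{equation}\label{eq:os}
q(R_ts)=e^{-tB}q(s)
\end{equation}
whenever $R_{t'}s\in\Gamma_+(V)$ for all $t'$ between $0$ and $t$. There is a map $j\colon V_\C\to\hat\cE$ as in Lemma~\ref{lem:wick}, with cyclic range, such that $q(s)=\int_GF(g)s(g)\,dg$.
\end{prop}

\begin{proof}
Let $Y_1\in\fp$ generate $R_t$, and let $Y$ be $K$-conjugate to $Y_1$. Let the support of $s\in\Gamma_+(V)$ have distance greater than $\varepsilon$ from $\Sigma$. Then $u(t):=C(\theta s,e^{tY}s)$ satisfies $u(t+t')=\la q(e^{tY}s),q(e^{t'Y}s)\ra$ for $|t|,|t'|<\varepsilon$. By (L2),
\begin{equation}\label{eq:est}
\|q(Y^ms)\|^2=u^{(2m)}(0)\le\frac{(2m)!}{\varepsilon^{2m}}\big(u(\varepsilon)+u(-\varepsilon)\big)\le\frac{2\,(2m)!}{\varepsilon^{2m}}\,C(s,s).
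\end{equation}
The Lie algebra $\g^c$ acts on $q(\Gamma_+(V))$ by skew-symmetric operators. By \eqref{eq:est}, the $K$-finite vectors in this space form an invariant dense domain of vectors that are analytic for each element of a basis of $\g^c$. Such a representation integrates to the simply connected group \cite{FSSS72}. The integrated representation is compatible with the given action of $K$, so it defines a representation $U_C$ of $G^c$. Here $B$ is the closure of $q(s)\mapsto-q(Y_1s)$, which also proves uniqueness. Applying the bounded spectral projections of $B$ to $\frac d{dt}q(R_ts)=-Bq(R_ts)$ gives \eqref{eq:os}.

For an orthonormal basis $Y_1,\dots,Y_n$ of $\fp$, the operators $\sum_aY_a^{2m}$ are elliptic on $\bS^n_+$. By \eqref{eq:est}, they map the distribution $q$ to distributions whose order is bounded independently of $m$. Hence $q$ is given by a smooth function $F$ on $G_+$. Put $j:=F(\mathbf 1)$. Equivariance, \eqref{eq:os} and the closedness of $e^{-tB}$ give $F(kR_tk')=U_C(k)e^{-tB}jk'$. In particular $j$ has cyclic range.
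\end{proof}

\begin{rem}\label{rem:crit}
(a) Let $\phi$ be as in Lemma~\ref{lem:wick}. A covariance $C$ is reflection positive with $\phi_C=\phi$ if and only if
\begin{equation}\label{eq:ker}
C(\theta s,s')=\iint\la s(g),f_\phi(\tau(g)^{-1}g')s'(g')\ra\,dg\,dg'\quad\text{for}\quad s,s'\in\Gamma_+(V).
\end{equation}
This follows from \eqref{eq:gram}, Proposition~\ref{prop:os} and the fact that $f_\phi$ determines $\phi$. In this case $U_C$ is the GNS representation of $\phi$.

(b) The map $q$ is isometric on $\cE_0$, and $\ker q=\cE_+\cap(\theta\cE_+)^\perp$. If $q(\cE_0)=\hat\cE$, then $\cE_+=\cE_0\oplus\ker q$, so that $C$ is Markov.
\end{rem}

\section{Covariances and KMS conditions}\label{sec:3}

Recall that the modular objects of standard real subspaces are precisely the pairs of a positive selfadjoint operator $\Delta$ and an antiunitary involution $J$ with $J\Delta J=\Delta^{-1}$ \cite[Rem.~2.5]{NO19}. In this section $U(a_t)=e^{itB}$ and $\Delta=e^{-2\pi B}$.

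\begin{proof}[Proof of Theorem~\ref{thm:1}]
(i) $\Rightarrow$ (ii): Let $(U,j)$ be the GNS data of $\phi$. By (L1), we have $\psi(i\pi+4\pi iy)=(\Delta^yj)^*(\Delta^yj)$ for $|y|<\frac14$, which gives the estimate. A holomorphic function of moderate growth is determined by its boundary distribution on one line. The KMS condition therefore implies that $\phi(a_t)$ is real on $V^\sharp$. With $v^\sharp:=\theta_1\bar v$, this means that
\[ \overline{\la v,\phi(g)w\ra}=\la v^\sharp,\phi(\tau_1(g))w^\sharp\ra\quad\text{for }v,w\in V_\C \]
holds for $g=a_t$. By covariance it holds for all $g\in G^c$. Hence $JU(g)jv:=U(\tau_1(g))jv^\sharp$ defines an antiunitary involution. It commutes with $U(a_t)$, so that $J\Delta J=\Delta^{-1}$.

(ii) $\Rightarrow$ (iii): Let $E$ be the spectral measure of $B$ and put $d\nu(\omega):=e^{\pi\omega}j^*dE(\omega)j$. The reflection relation follows from $JBJ=-B$. For $b\ge1$ and $y=-\frac14+\frac1{4\pi b}$, we have $\|\nu([-b,b])\|\le e\|\Delta^yj\|^2$.

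(iii) $\Rightarrow$ (i): Put $\psi(t+iy):=\int e^{i(t+iy)\omega}d\nu(\omega)$. The integral over $\omega\ge0$ is $O(y^{-N})$. By the reflection relation, the one over $\omega<0$ is $O((2\pi-y)^{-N})$, and $\psi(t+i(2\pi-y))=\overline{\psi(t+iy)}$ on $V^\sharp$. Now let $y\to0$.

(ii) $\Rightarrow$ (iv): Consider $f(g):=f_\phi(\theta g)$ on $G\setminus K$. From $f_\phi(\tau(g)^{-1})=f_\phi(g)^*$ we get $f(g^{-1})=f(g)^*$. The conjugation $JU(\theta_1)$ commutes with $B$ and $U(K)$ and maps $jv$ to $j\bar v$, so the operators $f(g)$ are real. By (ii), $\|f(g)\|\le c\,\mathrm{dist}(g,K)^{-N}$. Subtracting Taylor polynomials normal to $K$ from the test functions, we extend $f$ to a $B(V)$-valued distribution of finite order on $G$. After symmetrization, it still satisfies $f(g^{-1})=f(g)^*$. Then
\[ C_0(s,s'):=\iint\la s(g),f(g^{-1}g')s'(g')\ra\,dg\,dg' \]
is a real invariant hermitian form satisfying \eqref{eq:ker}. Since $f$ has finite order, $|C_0(s,s)|\le c\la s,(1+\Omega)^Ns\ra_{L^2}$ for some integer $N$, where $\Omega\ge0$ is the Casimir operator. Hence
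\[ C(s,s'):=C_0(s,s')+c\la s,(1+\Omega)^Ns'\ra_{L^2} \]
is a covariance. The added term vanishes on sections with disjoint supports, so $C$ satisfies \eqref{eq:ker}.

(iv) $\Rightarrow$ (ii): Take $U=U_C$. The conjugation $J_0q(s):=q(\bar s)$ commutes with $B$ and $U(K)$. Therefore $J:=J_0U(\theta_1)$ has the required algebraic properties, and only the estimate remains.

Any two distinct points can be moved into opposite open hemispheres. By \eqref{eq:ker}, the kernel of $C$ off the diagonal is therefore $f_\phi(\theta g^{-1}g')$. Thus $f_\phi$ is the restriction of a distribution of finite order on $G$. We test it against the section $kR_tk'\mapsto\beta(\frac{\pi-t}\varepsilon)(kk')^{-1}v$, where $\beta\ge0$ is a bump function on $(\frac12,1)$, and pair the result with $v$. This gives
\[ \int_0^\pi\beta\Big(\frac{\pi-t}\varepsilon\Big)u(t)\sin^{n-1}t\,dt\le c\,\varepsilon^{-N}\|v\|^2,\qquad u(t):=\int_K\|e^{-tB/2}jkv\|^2\,dk.\]
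The function $u$ is even and convex, so $u(\pm(\pi-\varepsilon))\le c\,\varepsilon^{-N}\|v\|^2$. As $V$ has finitely many $K$-types, $v=\int_Ke(k)kv\,dk$ for a fixed continuous function $e$. The Cauchy--Schwarz inequality now yields $\|e^{-tB/2}jv\|^2\le c\,u(t)$.
\end{proof}

\begin{rem}[The circle]\label{rem:circle}
Let $\psi_0$ be a KMS function on a real vector space $V_0$ in the sense of \cite{NO19}, rescaled to the strip of width $2\pi$. After completion, $V_0$ is a closed subspace of a standard real subspace, and $\psi_0(t)(v,w)=\la v,\Delta^{-it/2\pi}w\ra$. By the spectral theorem on $\mathrm{Fix}(J)$, there is a unitary involution $U(\theta_1)$ that commutes with $J$ and inverts $\Delta$. Let $\theta_1$ act on $V^\sharp:=V_0\oplus V_0$ by the flip, and put
\[ j(v,w):=\Delta^{1/4}v+U(\theta_1)\Delta^{1/4}w .\]
Then (ii) holds with $n=1$ and $N=0$, and $\psi$ restricts to $\psi_0$ on the first summand. Our euclidean extension of $\psi_0(it)$ is a distribution on the circle of length $2\pi$. The one in \cite[Thm.~4.5]{NO19} is continuous, but requires the double cover.
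\end{rem}

\section{Markov realizations}\label{sec:4}

We now prove Theorem~\ref{thm:2}, using the notation of Appendix~\ref{app}. Until Subsection~\ref{subsec:end}, we assume that $n\ge2$ and that $U$ is irreducible and different from $1$ and $\det$.

By Theorem~\ref{thm:dual}, there are an $M$-type $\kappa$ of height $h$, an integer $r\ge0$ and a real number $z$ such that $U$ is the subquotient of $I(\kappa,\sqrt z)$ with the $K$-types
\begin{equation}\label{eq:types}
\mu\succ\kappa,\qquad\mu_{h+1}\ge r,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(A)] $r=0$ and $z<(\rho-h)^2$.
\item[(B)] $U=\Pi_\sigma$, $\sigma=(\kappa,r)$, $r\ge1$, $h\le\frac n2-1$ and $z=(r-1+\rho-h)^2$.
\item[(C)] $U=\Pi_\sigma\otimes\det$ with $1\le h(\sigma)\le\rho$, $\kappa=\sigma\otimes\det$ as an $M$-type, $r=1$, $h\ge\rho$ and $z=(\rho-h)^2$.
\end{itemize}
Here we use that twisting an $M$-type by $\det$ does not change $|\rho-h|$.

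\subsection{Construction of the covariance}

The $G$-types in $\Gamma(\kappa)$ are $\delta=(\ell,\lambda)$ with $\ell\ge\kappa_1$ and $\lambda\prec\kappa$. We call $\delta$ \emph{allowed} if $\delta_{h+1}\ge r$. Let $\cZ$ be the space of distributional sections with allowed $G$-types only.

The case $r=0$, $h=n/2$ is called \emph{degenerate}; it forces $\kappa_h=1$. Let $\cR$ be the set of rows $i$ with $\kappa_i>\kappa_{i+1}$, where we omit $i=h$ in the degenerate case, and let $d:=|\cR|$. For $i\in\cR$ we put $N_i:=\kappa_i-\kappa_{i+1}$ if $i<h$, $N_h:=\kappa_h-r$, and
\[ y_i(m):=(\kappa_i-m+\rho-i)^2,\qquad0\le m\le N_i .\]
To an allowed $\delta=(\ell,\lambda)$ we attach the numbers
\[ x_0:=(\ell+\rho)^2,\qquad x_i:=(\lambda_i+\rho-i)^2=y_i(\kappa_i-\lambda_i)\quad\text{for }i\in\cR .\]

\begin{lem}\label{lem:order}
We have $x_0>z$, $x_0>y_i(m)$, and $y_i(m)>y_{i'}(m')$ for $i<i'$. Each sequence $y_i(\cdot)$ is strictly monotone, and $y_i(m)>z$ for $m\ge1$.
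\end{lem}

\begin{proof}
Let $h\le\rho$. The number $\ell+\rho$, followed by the numbers $\kappa_i-m+\rho-i$ in lexicographic order of $(i,m)$, forms a strictly decreasing sequence. It is bounded below by $r+\rho-h\ge0$, and $(r+\rho-h)^2>z$.

Let $h>\rho$. The second column of $\kappa$ has length $h'\le2\rho-h<h$, so $\kappa_h=1$. The rows $i\ne h$ in $\cR$ satisfy $i\le h'$. For these rows the sequence above decreases strictly and stays above $\rho-h'\ge h-\rho$. In row $h$ we have $y_h(0)=(h-\rho-1)^2\le(h-\rho)^2$, with equality only for $h=n/2$. The value $y_h(1)=(h-\rho)^2$ occurs only for $r=0$. Finally $z\le(h-\rho)^2$, with strict inequality for $r=0$.
\end{proof}

Consider the polynomials
\[ \chi(y):=(y-x_0)\prod_{i\in\cR}(y-x_i),\qquad\chi_U(y):=(y-z)\prod_{i\in\cR}(y-y_i(0)).\]
For $i\notin\cR$ the number $(\lambda_i+\rho-i)^2$ does not depend on $\delta$. By \eqref{eq:cas}, the coefficients of $\chi$ are therefore the eigenvalues of invariant differential operators on $\Gamma(\kappa)$, and we identify them with these operators. Write
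\begin{equation}\label{eq:diff}
\chi(y)-\chi_U(y)=-Ly^d+\sum_{a=1}^db_ay^{d-a},\qquad L=x_0-z+\sum_{i\in\cR}(x_i-y_i(0)).
\end{equation}
Up to an additive constant, $L$ is the Casimir operator, so it is elliptic. We define the differential operators
\begin{equation}\label{eq:P}
\gamma_i(m):=\prod_{a=1}^m\frac{\chi(y_i(a-1))}{\chi_U(y_i(a))},\qquad
P:=\det\Big(\sum_{m=0}^{N_i}\gamma_i(m)\,y_i(m)^{d-a}\Big)_{i\in\cR,\ 1\le a\le d},
\end{equation}
where $P=1$ for $d=0$. The denominators are non-zero by Lemma~\ref{lem:order}.

Outside the degenerate case we put $Q:=1$. In the degenerate case, let $D\colon\Gamma(\kappa)\to\Gamma(\kappa^-)$ be the first order operator from Lemma~\ref{lem:div}. It vanishes on all $\delta$ with $\lambda_h=1$, since these do not occur in $\Gamma(\kappa^-)$. The polynomial $p_{D^*D,\kappa^-}$ has degree one and a positive leading coefficient. It vanishes at $\frac14$, because the subquotient $\Pi_\kappa$ of $I(\kappa^-,\frac12)$ contains the $K$-type $\kappa$ but not $\kappa^-$. We normalize $D$ so that $D^*D=x_0-\frac14$ on the types $(\ell,\kappa^-)$. Noting that $z<\frac14$, we put
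\[ Q:=1+\frac{D^*D}{\frac14-z}.\]

In all cases, our covariance operator on $\cZ$ is
\begin{equation}\label{eq:C}
\sC:=QP\,L^{-1}.
\end{equation}

\begin{lem}[Positivity]\label{lem:pos}
On every allowed $\delta=(\ell,\lambda)$ we have $L>0$ and $QP\ge c>0$. Moreover, $\sC=O(x_0^{|\kappa|-|\lambda|-1})$ for $\ell\to\infty$.
\end{lem}

\begin{proof}
Let $i_1<\dots<i_e$ be the rows in $\cR$ with $x_i\ne y_i(0)$. Then
\[ L=(x_0-y_{i_1}(0))+(x_{i_1}-y_{i_2}(0))+\dots+(x_{i_e}-z),\]
and $L=x_0-z$ if $e=0$. Each bracket is positive by Lemma~\ref{lem:order}.

For $m>\kappa_i-\lambda_i$ we have $\gamma_i(m)=0$ because $\chi(x_i)=0$. For $1\le a\le\kappa_i-\lambda_i$,
\[ \frac{\chi(y_i(a-1))}{\chi_U(y_i(a))}=\frac{y_i(a-1)-x_0}{y_i(a)-z}\cdot\frac{y_i(a-1)-x_i}{y_i(a)-y_i(0)}\cdot\prod_{i'\ne i}\frac{y_i(a-1)-x_{i'}}{y_i(a)-y_{i'}(0)} .\]
By Lemma~\ref{lem:order}, the first two factors are negative and the others are positive. Hence all $\gamma_i(m)$ are non-negative. Multilinearity and Vandermonde's formula give
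\[ P=\sum_{(m_i)}\ \prod_i\gamma_i(m_i)\prod_{i<i'}\big(y_i(m_i)-y_{i'}(m_{i'})\big).\]
All terms are non-negative, and the one with all $m_i=0$ is a positive constant. Further, $Q\ge1$.

The expansion also shows that $P$ has degree at most $\sum_{i\in\cR}(\kappa_i-\lambda_i)$ in $x_0$. In the degenerate case, $Q$ has degree at most $\kappa_h-\lambda_h$. This proves the estimate.
\end{proof}

We call an element of $\cD(\kappa)$ \emph{negligible} if its product with $\sC$ agrees on $\cZ$ with a differential operator. The negligible operators form an ideal containing $L$.

\begin{lem}[Cancellation of poles]\label{lem:Z}
There is an operator $Z\in\cD(\kappa)$ such that $Z-1$ is negligible and $Z$ vanishes on all allowed types $(\ell,\lambda)$ with $\lambda\ne\kappa$.
\end{lem}

\begin{proof}
We have $\gamma_i(m)\chi(y_i(m))=\gamma_i(m+1)\chi_U(y_i(m+1))$ and $\chi_U(y_i(0))=0$. Therefore the following sum telescopes:
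\[ \sum_{m=0}^{N_i}\gamma_i(m)\,(\chi-\chi_U)(y_i(m))=\gamma_i(N_i)\,\chi(y_i(N_i)).\]
The right hand side is a multiple of $\prod_{m=0}^{N_i}(y_i(m)-x_i)$, which vanishes on $\cZ$. Inserting \eqref{eq:diff}, we obtain on $\cZ$ the linear system
\[ \sum_{a=1}^d\Big(\sum_m\gamma_i(m)y_i(m)^{d-a}\Big)b_a=L\sum_m\gamma_i(m)y_i(m)^d,\qquad i\in\cR .\]
By Cramer's rule, $Pb_a$ equals $L$ times a differential operator on $\cZ$. Thus all coefficients of $\chi-\chi_U$ are negligible. It follows that
\[ Z_0:=\prod_{i\in\cR}\prod_{m=1}^{N_i}\frac{\chi(y_i(m))}{\chi_U(y_i(m))} \]
differs from $1$ by a negligible operator. It vanishes on an allowed type unless $\lambda_i=\kappa_i$ for all $i\in\cR$. Outside the degenerate case we take $Z:=Z_0$.

In the degenerate case, $Z_0$ vanishes unless $\lambda\in\{\kappa,\kappa^-\}$. For $\lambda=\kappa$ we have $Q=1$, and for $\lambda=\kappa^-$ we have $Q=L/(\frac14-z)$. Hence $Z_0(Q-1)Q=Z_0(Q-1)L/(\frac14-z)$, so that $Z_0(Q-1)$ is negligible. Now $Z:=Z_0\big(Q-L/(\frac14-z)\big)$ has both properties.
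\end{proof}

\begin{ex}
For $\kappa=(1)$ in case (A), put $m^2:=(\rho-1)^2-z$. Then $\sC=m^{-2}$ on exact $1$-forms, and $\sC=((\ell+1)(\ell+n-2)+m^2)^{-1}$ on coexact ones. This is the Proca covariance.
\end{ex}

\subsection{Sources on the equator}

The subspace $\cE_0$ will be generated by tensor fields that are concentrated on $\Sigma$ and tangent to it. We first select the $K$-types \eqref{eq:types} by a local operator.

\begin{lem}\label{lem:T}
There are a finite dimensional real $M$-module $W$ and a real $K$-invariant differential operator $T\colon\Gamma_\Sigma(W)\to\Gamma_\Sigma(\kappa)$ whose range has exactly the $K$-types of $U$.
\end{lem}

\begin{proof}
In case (A), take $T=1$. In case (B), take $W=\kappa$ and the operator with the eigenvalues
\[ \prod_{m=0}^{r-1}\prod_{a=1}^{h+1}\Big((\mu_a+\tfrac n2-a)^2-(m+\tfrac n2-h-1)^2\Big).\]
It is a differential operator by \eqref{eq:cas}. Since $\mu_a\ge r$ for $a\le h$, the eigenvalue vanishes if and only if $\mu_{h+1}<r$.

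In case (C), the $K$-types of $U$ are those common to $\Gamma_\Sigma(\kappa)$ and $\Gamma_\Sigma(\lambda)$, where $\lambda=\sigma^-\otimes\det$. Let $\mu\subseteq\Gamma_\Sigma(\lambda)$ be one of them. Its elements are analytic, so a jet of high order at $e_1$ is an injective $M$-map on $\mu$. Composing an $M$-equivariant left inverse with the $M$-projection $\mu\to\kappa$ yields an invariant differential operator $\Gamma_\Sigma(\lambda)\to\Gamma_\Sigma(\kappa)$ that is non-zero on $\mu$. The symbols of invariant operators lie in $(S(\R^{n-1})\otimes\mathrm{Hom}(\lambda,\kappa))^M$, which is finitely generated over $S(\R^{n-1})^M=\R[|\xi|^2]$. Hence finitely many real operators generate all invariant ones over the polynomials in the Casimir operator. Let $T$ be their sum, defined on a direct sum $W$ of copies of $\lambda$.
\end{proof}

Let $m_\Sigma$ be the surface measure of $\Sigma$. A traceless tensor tangent to $\Sigma$ is a traceless tensor on $\bS^n$ of the same symmetry type. Thus $(T\alpha)m_\Sigma$ is a $\theta$-invariant distributional section of $G\times_K\kappa$ for every distributional section $\alpha$ of $K\times_MW$. It lies in $\cZ$, because $\delta\succ\mu$ implies $\delta_{h+1}\ge\mu_{h+1}$.

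If $\alpha$ is the Dirac section at $e_1$ with value $w\in W$, we denote the resulting element of $\cZ$ by $\eta_w$. It is supported at $e_1$. We put
\[ V:=\mathrm{span}_\R\{g\eta_w\colon w\in W,\ g\in G,\ ge_1=e_0\}\subseteq\cJ(\kappa)\cap\cZ .\]
This is a finite dimensional $K$-module. The formula $As:=\int_Gg\cdot s(g)\,dg$ defines an invariant differential operator $\Gamma(V)\to\Gamma(\kappa)\cap\cZ$. By Lemma~\ref{lem:pos},
\[ C(s,s'):=\la As,\sC As'\ra_{L^2} \]
is a covariance on $\Gamma(V)$. In case (A) we may identify $V$ with $\kappa$ and $A$ with $1$. We realize $\cE$ and $\cE_+$ as the closures of $A\Gamma(V)$ and $A\Gamma_+(V)$ in the Hilbert space
\[ \tilde\cE:=\Big\{\xi\in\cZ\colon\sum_\delta\la\xi_\delta,\sC\xi_\delta\ra_{L^2}<\infty\Big\},\]
where $\xi_\delta$ is the component of type $\delta$.

\begin{prop}\label{prop:E0}
For $\alpha\in\Gamma_\Sigma(W)$, the distribution $\xi=(T\alpha)m_\Sigma$ belongs to $\cE_0$. In particular, $\cE_0$ contains every $K$-type of $U$.
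\end{prop}

\begin{proof}
Since $\Sigma$ is totally geodesic, a tangential tensor field $\alpha'$ satisfies $\dv(\alpha'm_\Sigma)=(\dv_\Sigma\alpha')m_\Sigma$ in each slot. All iterated divergences of $\xi$ are therefore smooth densities on $\Sigma$, and they lie in the Sobolev space $H^{-1}(\bS^n)$.

Fix $\lambda\prec\kappa$ and put $m=|\kappa|-|\lambda|$. For $\delta=(\ell,\lambda)$ with $\ell$ large, Lemmas~\ref{lem:pos} and~\ref{lem:div} give
\[ \la\xi_\delta,\sC\xi_\delta\ra\le c\,x_0^{m-1}\|\xi_\delta\|^2\le c\,x_0^{-1}\sum_{|S|=m}\|(\dv_S\xi)_\delta\|^2 .\]
The right hand side is summable over $\ell$. As there are only finitely many $\lambda$, we obtain $\xi\in\tilde\cE$.

To see that $\xi\in\cE_+$, we use a partition of unity and assume that $\alpha$ is supported in an open hemisphere of $\Sigma$. Up to a constant, $\xi=\int_Kk\,\eta_{\alpha(k)}\,dk$. So $\xi=As$ for a distributional section $s$ supported in $\mathrm{supp}\,\alpha$. The open set $\{g\in G\colon g\,\mathrm{supp}\,\alpha\subseteq\bS^n_+\}$ has $\mathbf 1$ in its closure. Choose a smooth approximate identity $(\beta_l)$ supported in this set. Then $\beta_l*\xi=A(\beta_l*s)\in A\Gamma_+(V)$, and $\beta_l*\xi\to\xi$ in $\tilde\cE$.
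\end{proof}

\subsection{Identification of the representation}

For $u\in\cJ(\kappa)\cap\cZ$, the distribution $L\sC\theta u=QP\theta u$ is supported at $-e_0$. By elliptic regularity, $\sC\theta u$ is analytic on $\bS^n\setminus\{-e_0\}$. Hence
\[ (u,v):=\la\sC\theta u,v\ra \]
defines a $(\g^c,K)$-invariant hermitian form on $\cJ(\kappa)\cap\cZ$. Negligible operators map this space into the radical of the form, because $\theta u$ and $v$ have disjoint supports. Let $\cY$ be the $(\g_\C,K)$-submodule generated by $V$, and let $\cX$ be the quotient of $\cY$ by the radical of the form on $\cY$.

\begin{prop}\label{prop:X}
$\cX$ is isomorphic to the module of $K$-finite vectors of $U$.
\end{prop}

\begin{proof}
{\bf Step 1:} \emph{Each $K$-type $\mu$ occurs at most once in $\cX$. If it occurs, then $\mu\succ\kappa$, and $D\in\cD(\mu)$ acts on $\mathrm{Hom}_K(\mu,\cX)$ by $p_{D,\kappa}(z)$.}

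We regard $K$-maps $u\colon\mu\to\cJ(\kappa)\cap\cZ$ as invariant differential operators $\Gamma(\mu)\to\Gamma(\kappa)\cap\cZ$, and write $u\sim0$ if $u(\mu)$ lies in the radical. Then $Lu\sim0$. If $u$ vanishes on all types $(\ell,\kappa)$, then $u=(1-Z)u\sim0$ by Lemma~\ref{lem:Z}. This applies to every $u$ unless $\mu\succ\kappa$.

Let $\mu\succ\kappa$. On the types $(\ell,\kappa)$ we have $x_0=z+L$, so
\[ uD\sim p_{D,\kappa}(z+L)u\sim p_{D,\kappa}(z)u .\]
Now let $v\not\sim0$ be a second such operator, and put $p:=p_{v^*v,\kappa}\ne0$ and $p':=p_{v^*u,\kappa}$. Since $\Gamma(\mu)$ and $\Gamma(\kappa)$ are multiplicity free, $p(x_0)u=p'(x_0)v$ on all types $(\ell,\kappa)$. As $x_0\ne z$ on allowed types, we may cancel common factors $x_0-z$ and assume that $(p(z),p'(z))\ne(0,0)$. Then $p(z)u\sim p'(z)v$ is a non-trivial linear relation.

\medskip\noindent
{\bf Step 2:} \emph{A submodule of $\cX$ which contains no $K$-type of $U$ is zero.}

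Let $u$ lie in the radical of $\cY$ and $v\in V$. The analytic function $g\mapsto\la\sC\theta u,gv\ra$ on $G_*$ vanishes to infinite order along $K$. It is zero because $K$ meets each component of $G_*$. In particular,
\begin{equation}\label{eq:eta}
\la\sC\theta u,\eta_w\ra=0\quad\text{for all }w\in W.
\end{equation}
Relation \eqref{eq:eta} also holds if $u$ has no component in the $K$-types of $U$, since $\eta_w$ has no other components. Hence it holds for all $u$ in the preimage $\cY_1\subseteq\cY$ of the given submodule.

As $\cY_1$ is a submodule, for $u\in\cY_1$ the analytic function $g\mapsto\la\sC\theta u,g\eta_w\ra$ on $\{g\colon ge_1\ne-e_0\}$ vanishes to infinite order along $K$. Again it is zero. Taking $ge_1=e_0$, we find that $\cY_1$ is orthogonal to $V$, and thus to $\cY$.

\medskip\noindent
{\bf Step 3:} \emph{Conclusion.} Define $f\colon G_*\to B(V_\C)$ by $\la v,f(g)v'\ra:=\la\sC\theta v,gv'\ra$. This function is analytic and
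\begin{equation}\label{eq:f}
C(\theta s,s')=\iint\la s(g),f(\tau(g)^{-1}g')s'(g')\ra\,dg\,dg'\quad\text{for }s,s'\in\Gamma_+(V).
\end{equation}
If $\cX$ were zero, then $f$ would vanish, and so would $\la\theta\xi,\xi\ra$ on $\cE_+$. This contradicts $\cE_0\ne\{0\}$.

By Step 1, every submodule of $\cX$ is a sum of $K$-types, and the form is definite on each $K$-type. Thus every submodule has an orthogonal complement, and $\cX$ is a direct sum of irreducible modules. By Step 2, each summand shares a $K$-type with $U$. By Step 1 and Lemma~\ref{lem:poly}, it is isomorphic to the module of $U$. Since $\cX$ is multiplicity free, there is only one summand.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{subsec:end}

\begin{proof}
(a) Let $U$ be as above. An invariant hermitian form on an irreducible module is unique up to a real factor. We can therefore choose the isomorphism in Proposition~\ref{prop:X} so that it carries $(\cdot,\cdot)$ to $\epsilon\la\cdot,\cdot\ra$ with $\epsilon=\pm1$. Let $j$ be the induced map on $V_\C$ and $\phi:=j^*U(\cdot)j$.

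The $m$-th derivative of $\epsilon\la v,f(R_t)v\ra$ at $t=0$ is $\la jv,(-B)^mjv\ra$. This function is analytic on $(-\pi,\pi)$, and the $K$-finite vector $jv$ is analytic. By (L1), Lemma~\ref{lem:wick} applies and $\epsilon f=f_\phi$. In view of \eqref{eq:gram} and \eqref{eq:f}, we have $\epsilon\la\theta\xi,\xi\ra\ge0$ on $\cE_+$. Now $\cE_0\ne\{0\}$ forces $\epsilon=1$.

By Remark~\ref{rem:crit}(a), $C$ is reflection positive and $U_C\cong U$. The closed $K$-invariant subspace $q(\cE_0)$ contains every $K$-type of $U$ (Proposition~\ref{prop:E0}). As $U$ is multiplicity free under $K$, it equals $\hat\cE$. Hence $C$ is Markov by Remark~\ref{rem:crit}(b).

(b) For the trivial character take $C(s,s)=|\int s|^2$ on scalar functions, where $\bS^n$ has volume $1$. For $U=\det$ take $V=\det$. Sections are then functions on which $g$ acts by translation times $\det(g)$, and we put
\[ C(s,s):=\int|s|^2-\Big|\int s\Big|^2 .\]
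On $\Gamma_+(V)$ we get $C(\theta s,s)=|\int s|^2$, so $U_C=\det$. The indicator function of $\bS^n_+$ is $\theta$-invariant modulo constants. It is a non-zero element of $\cE_0$, so $C$ is Markov.

For $n=1$, the remaining irreducible representations are the two-dimensional ones $I(\emptyset,\sqrt z)$ with $z<0$. For the scalar covariance $(-z-\frac{d^2}{dt^2})^{-1}$, the function $f(R_t)$ in \eqref{eq:f} is a positive multiple of $\cosh(\sqrt{-z}\,t)$, so it realizes this representation. The Dirac measures at $\pm e_1$ lie in $\cE_0$, which gives the Markov property.

(c) The group $G^c$ is of type I. By Theorem~\ref{thm:dual}, every unitary representation is a direct sum of irreducible ones and of direct integrals $\int^\oplus I(\kappa,\sqrt z)\,dm(z)$, where $m$ is a finite measure with compact support in $(-\infty,(\rho-h)^2)$. For such an integral, let $C_z$ be the covariance on $\Gamma(\kappa)$ constructed above. We put
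\[ V:=\kappa\otimes L^2(m,\R),\qquad C(s,s'):=\int C_z(s(z),s'(z))\,dm(z).\]
The eigenvalues \eqref{eq:C} are continuous in $z$ and polynomially bounded in $\ell$, uniformly on $\mathrm{supp}\,m$. So $C$ is a reflection positive covariance. The spaces $\cE,\cE_+,\hat\cE$ and the operators $\theta$ and $U_C(g)$ are the direct integrals of the corresponding objects for $C_z$. Hence $U_C$ is the given representation, and $E_-E_+=E_0$ holds because it holds for each $z$.
\end{proof}

\begin{cor}\label{cor}
A unitary representation of $\mathrm{SO}_{1,n}(\R)_0$ is obtained from a direct sum of reflection positive covariances if and only if it extends to $\OO_{1,n}(\R)^\uparrow$. The covariances can then be chosen Markov. In particular:
\begin{itemize}
\item[\rm(a)] For irreducible $U$, either $U$ or $U\oplus U(\theta_1\,\cdot\,\theta_1)$ has a Markov realization of finite rank. The first alternative holds if and only if $U\cong U(\theta_1\,\cdot\,\theta_1)$.
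\item[\rm(b)] A unitary one-parameter group has a Markov realization on $\bS^1$ if and only if it is of the form $\Delta^{-it/2\pi}$ for a standard real subspace.
\end{itemize}
\end{cor}

\begin{proof}
The first assertions follow from Proposition~\ref{prop:os} and Theorem~\ref{thm:2}. Part (a) is Clifford theory for a subgroup of index two. Part (b) follows from Theorem~\ref{thm:1} and the extension in Remark~\ref{rem:circle}.
\end{proof}

\begin{rem}
The theorem has no analog for spinorial representations in this framework. In a Pin cover of $G$, the lifts of $\theta$ and $\theta_1$ anticommute. On a spinorial bundle this gives $C(\theta\theta_1s,\theta_1s)=-C(\theta s,s)$, so reflection positivity forces $\hat\cE=\{0\}$.
\end{rem}

\appendix
\section{Some background on orthogonal and Lorentz groups}\label{app}

In this appendix $n\ge2$. We state the classical facts used in Section~\ref{sec:4} and prove two lemmas on invariant differential operators.

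\subsection{Young diagrams and the unitary dual}

The irreducible representations of $\OO_m(\R)$ are labeled by the Young diagrams $\mu$ whose first two columns contain at most $m$ boxes in total. They are real, and they act on traceless tensors of rank $|\mu|$ and symmetry type $\mu$. We write $h(\mu)$ for the number of rows and $\mu^-$ for the diagram without its last row. Tensoring with $\det$ replaces the length $h(\mu)$ of the first column by $m-h(\mu)$.

We write $\lambda\prec\mu$ if $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$. The restriction of $\mu$ to $\OO_{m-1}(\R)$ is the multiplicity free sum of all $\OO_{m-1}(\R)$-diagrams $\lambda\prec\mu$. For an $M$-module $W$, let $\Gamma_\Sigma(W)$ be the space of smooth sections of $K\times_MW_\C$. If $\kappa$ is an $M$-type, then $\Gamma_\Sigma(\kappa)$ has the $K$-types $\mu\succ\kappa$. The same diagram also defines a $K$-type, and $\Gamma(\kappa)$ has the $G$-types $\delta\succ\kappa$. All multiplicities are one.

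By the Harish-Chandra isomorphism, on diagrams with at most $e$ rows every symmetric polynomial in
\begin{equation}\label{eq:cas}
(\mu_a+\tfrac m2-a)^2,\qquad a=1,\dots,e,
\end{equation}
is the eigenvalue of an $\OO_m(\R)$-invariant element of the enveloping algebra. This includes diagrams with more than $m/2$ rows. Indeed, relative to the empty diagram, a first column of length $h$ contributes $(\frac m2)^{2l}-(\frac m2-h)^{2l}$ to the $l$-th power sum, and this is invariant under $h\mapsto m-h$.

For an $M$-type $\lambda$ and $\zeta\in\C$, let $I(\lambda,\zeta)$ be the principal series module of $G^c$ obtained by normalized induction from $\lambda$ and $a_t\mapsto e^{\zeta t}$. Its $K$-types are those of $\Gamma_\Sigma(\lambda)$. The following classification is due to Hirai and Thieleker \cite{Hi62,Th74}, combined with Clifford theory. See \cite{KS18} for the disconnected groups and \cite{BBB17,Hi26} for surveys.

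\begin{thm}\label{thm:dual}
Up to tensoring with $\det$, the irreducible unitary representations of $G^c$ are the following:
\begin{itemize}
\item[\rm(a)] The trivial representation.
\item[\rm(b)] The modules $I(\lambda,\zeta)$ with $h(\lambda)\le\rho$ and $\zeta^2\in(-\infty,(\rho-h(\lambda))^2)$.
\item[\rm(c)] For each diagram $\sigma$ with $1\le e:=h(\sigma)\le n/2$, the subquotient $\Pi_\sigma$ of $I(\sigma^-,\sigma_e+\rho-e)$ with the $K$-types $\mu\succ\sigma^-$, $\mu_e\ge\sigma_e$.
\end{itemize}
If $e\le\rho$, then $\Pi_\sigma$ is also the subquotient of $I(\sigma,\rho-e)$ whose $K$-types have $e$ rows. If $e=n/2$, then $\Pi_\sigma\otimes\det\cong\Pi_\sigma$.
\end{thm}

\subsection{Invariant differential operators}

For a $K$-type $\mu$, let $\cJ(\mu)\cong\mathcal U(\g_\C)\otimes_{\mathcal U(\fk_\C)}\mu$ be the space of distributional sections supported at $e_0$. Invariant differential operators $\Gamma(\mu)\to\Gamma(\mu')$ correspond to $(\g_\C,K)$-maps $\cJ(\mu)\to\cJ(\mu')$, and thus to $K$-maps $\mu\to\cJ(\mu')$. The algebra $\cD(\mu)$ of such operators on $\Gamma(\mu)$ is commutative because $\Gamma(\mu)$ is multiplicity free. For every $(\g_\C,K)$-module $\cX$, it acts on $\mathrm{Hom}_K(\mu,\cX)=\mathrm{Hom}_{\g_\C,K}(\cJ(\mu),\cX)$.

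\begin{lem}\label{lem:poly}
Let $\lambda\prec\mu$ be an $M$-type and $D\in\cD(\mu)$.
\begin{itemize}
\item[\rm(a)] There is a polynomial $p_{D,\lambda}$ such that $D$ acts by $p_{D,\lambda}(\zeta^2)$ on $\mathrm{Hom}_K(\mu,I(\lambda,\zeta))$ and by $p_{D,\lambda}((\ell+\rho)^2)$ on the $G$-type $(\ell,\lambda)$ in $\Gamma(\mu)$.
\item[\rm(b)] If $D$ has order at most $2m$, then $\deg p_{D,\lambda}\le m$. The coefficient of degree $m$ is the eigenvalue on $\lambda\subseteq\mu$ of the symbol of order $2m$ at the covector $e_1$.
\item[\rm(c)] An irreducible module containing $\mu$ once is determined by the corresponding character of $\cD(\mu)$.
\end{itemize}
\end{lem}

\begin{proof}
In the compact picture on $\Sigma$, an element of $i\fp$ acts by $\zeta$ times a linear function, plus an operator independent of $\zeta$. Hence $D$ acts on the one-dimensional space $\mathrm{Hom}_K(\mu,I(\lambda,\zeta))$ by a polynomial in $\zeta$ whose top coefficient is given by the symbol. This polynomial is even, because $\theta_1$ centralizes $M$ and thus $I(\lambda,\zeta)\cong I(\lambda,-\zeta)$ for generic $\zeta$. The highest weight of $a_t$ on $(\ell,\lambda)$ is $\ell$, and its weight space is the $M$-module $\lambda$. Therefore $(\ell,\lambda)$ is a subquotient of $I(\lambda,\ell+\rho)$. This proves (a) and (b).

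For (c), let $\mathfrak a$ be the kernel of the character. The module $\cJ(\mu)/\mathfrak a\cJ(\mu)$ contains $\mu$ once and is generated by it. So it has a unique irreducible quotient.
\end{proof}

For a set $S$ of tensor slots, let $\dv_S$ be the iterated divergence in these slots, taken in a fixed order.

\begin{lem}\label{lem:div}
Let $\kappa$ be an $M$-type, $\lambda\prec\kappa$ and $m=|\kappa|-|\lambda|$. For $\Lambda:=\sum_{|S|=m}\dv_S^*\dv_S\in\cD(\kappa)$, the polynomial $p_{\Lambda,\lambda}$ has degree $m$ and a positive leading coefficient. If $m=1$, the same holds for $D^*D$ with a suitable invariant first order operator $D\colon\Gamma(\kappa)\to\Gamma(\lambda)$.
\end{lem}

\begin{proof}
The symbol of $\Lambda$ at $e_1$ is $\sum_S\iota_S^*\iota_S$, where $\iota_S$ inserts $e_1$ in the slots $S$. Choose a set $S$ of maximal size for which $\iota_S$ is non-zero on the $M$-submodule $\lambda$ of the $K$-module $\kappa$. By maximality, $\iota_S(\lambda)$ consists of tensors over $e_1^\perp\cong\R^{n-1}$. They are traceless, so their rank is $|\lambda|$ and their symmetry type is $\lambda$. Hence $|S|=m$, and the first claim follows from Lemma~\ref{lem:poly}(b).

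For $m=1$, the space $\iota_S(\lambda)$ lies in the $K$-isotypic component of type $\lambda$. We obtain $D$ by composing $\dv_S$ with a real $K$-map to $\lambda$ that is non-zero on $\iota_S(\lambda)$.
\end{proof}

\end{document}
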